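\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Claim*}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcf}{\mathrm{DCF}}
\newcommand{\dcft}{\mathrm{DCF}^n_T}
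\newcommand{\acf}{\mathrm{ACF}}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\sop}{\mathrm{SOP}}
\newcommand{\nsop}{\mathrm{NSOP}}
\newcommand{\triv}{\mathrm{Triv}}
\newcommand{\dal}{D^{\aleph_0}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[]{Generic derivations and infinite dimensional space over an algebraically bounded field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an algebraically bounded theory of characteristic zero fields which is $\nip$, or $k$-$\ip$ for all $k$, or $\nsop_r$ for some $r$, or satisfies a weak topological condition.
We show that the theory of a model of $T$ with finitely many generic commuting derivations is trace equivalent to the theory of $\aleph_0$-dimensional space over a model of $T$ if and only if $T$ is unstable.
This was known for $\nip$ henselian fields.
\end{abstract}

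\maketitle

\section*{Introduction}
Let $T$ be a complete algebraically bounded theory of characteristic zero fields, possibly with extra structure.
Fornasiero and Terzo~\cite{FT} constructed the theory $\dcft$ of a model of $T$ equipped with $n \ge 1$ generic commuting derivations.
Walsberg~\cite{W} introduced the theory $D^\kappa(T)$ of the space $M^\kappa$ over a model $\Sa M$ of $T$, equipped with its coordinate projections.
An element of a differential field determines the sequence of its derivatives, and for this reason $\dcft$ is always trace definable in $\dal(T)$.
We ask when the converse holds, that is, when finitely many derivations are enough to recover all of $\aleph_0$-dimensional space.

\medskip
The converse fails for $T = \acf_0$, as $\dcft$ is then totally transcendental.
By \cite[Thm.~6.9]{W} it holds when $T$ is the theory of a pure $\nip$ henselian field which is not algebraically closed.
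The same theorem treats infinitely many commuting derivations, non-commuting derivations, and o-minimal theories.
The proof in the henselian case needs an externally definable valuation whose residue field is again a model of $T$.
We give a different argument which uses no valuation and allows extra structure.
Recall that $T$ is $\infty$-$\ip$ if it is $k$-$\ip$ for every $k \ge 1$, and is $\infty$-$\nip$ otherwise.

\begin{thmA}
Suppose that $T$ satisfies at least one of the following.
\begin{enumerate}[leftmargin=*]
\item $T$ is $\nip$.
\item $T$ is $\infty$-$\ip$.
\item $T$ is $\nsop_r$ for some $r \ge 3$.
\item $T$ is generically open.
\end{enumerate}
Then $\dcft$ is trace equivalent to $\dal(T)$ if and only if $T$ is unstable.
\end{thmA}

Generic openness says, roughly, that definable subsets of the field have finite boundary in some translation invariant topology, see Definition~\ref{def:open}.
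By work of Fornasiero, Kaplan, and Matthews~\cite{FKM}, $T$ is stable only when it is an expansion of $\acf_0$ by constants.
So the failure noted above is the only one in these four classes.
Here are some theories for which Theorem~A gives trace equivalence.
All fields have characteristic zero.
\begin{itemize}[leftmargin=*]
\item Any $\nip$ algebraically bounded field which is not algebraically closed, with no henselianity assumption, and any unstable $\nip$ algebraically bounded expansion of a field.
An example of the latter is an algebraically closed field with a non-trivial valuation.
\item Any henselian field which is not algebraically closed, with no $\nip$ assumption.
\item Pseudofinite fields, and bounded pseudo real closed fields which are not algebraically closed.
\item The curve-excluding fields of Johnson and Ye~\cite{CXF}.
These are $\nsop_4$ and need not be large.
\end{itemize}

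Walsberg notes that his theorem would cover all non-algebraically closed characteristic zero fields for which $\dal(T)$ is not trace maximal, given two conjectures: that infinite $\nip$ fields are elementarily equivalent to henselian fields, and that $\infty$-$\nip$ fields are $\nip$.
For algebraically bounded fields Theorem~A removes the first conjecture, and it also settles the trace maximal case.
It does not remove the second.
We expect that Theorem~A holds with none of (1)--(4) assumed, but we have not been able to prove this.
A counterexample would have to be $\ip$, $k$-$\nip$ for some $k \ge 2$, $\sop_r$ for all $r$, and not generically open.
We know of no algebraically bounded theory with these properties.
The following consequence of the expected statement does hold for every $T$.

\begin{thmB}
Let $\triv$ be the theory of an infinite set.
The following are equivalent.
\begin{enumerate}[leftmargin=*]
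\item $T$ is unstable.
\item $\dcft$ trace defines $\dal(\triv)$.
\item $\dcft$ is not strongly dependent.
\end{enumerate}
Furthermore $\dcft$ is trace maximal if and only if $T$ is $\infty$-$\ip$.
\end{thmB}

We also obtain a result which mentions neither derivations nor trace definability.
It reduces case (3) of Theorem~A to case (2).

\begin{thmC}
If $T$ is $\infty$-$\nip$ and not strongly minimal then $T$ is $\sop_r$ for every $r \ge 3$.
\end{thmC}

The proof of Theorem~C works for any geometric theory of infinite fields.
So it extends the theorem of \cite{FKM} that stable geometric fields are strongly minimal.
It may also be compared with Hempel's theorem that a $\mathrm{PAC}$ field which is not separably closed is $\infty$-$\ip$~\cite{Hempel}.
See \cite{CH} for more on $k$-$\nip$ fields.

\medskip
We now describe the proof of Theorem~A.
The derivatives of a generic element can be any algebraically independent sequence.
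So the problem is to encode a model of $T$, with each element repeated many times, on an algebraically independent set.
If $T$ is $\infty$-$\ip$ we show that every structure can be encoded in this way.
If $T$ is $\infty$-$\nip$ we use a mixing argument in $\mathrm{SL}_3$ to find infinite definable sets of arbitrarily small diameter.
We then replace each element of the model by small generic perturbations, and show that any formula can be recovered from these, one variable at a time.
Generic openness is needed only in this last step, and we prove that it follows from $\nip$.

\medskip
The basic sets of Section~\ref{section:nip} are the neighbourhoods in Johnson's canonical topology~\cite{J1, J2}, transported to a definable group.
Proposition~\ref{prop:nip} adapts his argument that an infinitesimal cannot displace a large set~\cite[\S~6.3]{J2}.
Lemma~\ref{lem:mixing} is modelled on the principle from topological dynamics that weak mixing yields independence.
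Lemma~\ref{lem:generic ip} is a higher arity relative of the theorem of Berenstein and Vassiliev that $\ip$ passes from a geometric theory to its generic trivialization~\cite{BV}.

\section{Conventions and background}

\subsection{Conventions}
We fix $n \ge 1$ and write $[N] = \{1, \ldots, N\}$.
The letter $T$ always denotes a complete algebraically bounded $L$-theory expanding the theory of characteristic zero fields, and $\K$ is a monster model of $T$.
Definable sets and formulas may involve parameters.
A {\bf small model} is a small elementary submodel of $\K$.

\medskip
Algebraic boundedness amounts to the statement that $\acl(A)$ is the set of elements of $\K$ which are algebraic over the field generated by $A \cup \dcl(\varnothing)$.
It implies that $\acl$ satisfies exchange and that $T$ eliminates $\exists^\infty$~\cite{JY}.
The resulting dimension is additive, is definable in families, and agrees with the dimension of the Zariski closure~\cite{vdD}.
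We set $\dim \varnothing = -\infty$.
A family of elements of $\K$ is {\bf independent} over $A$ if no member is in the algebraic closure of $A$ and the other members.
We omit $A$ when it is empty.
A point $a$ of an $A$-definable set $X$ is {\bf generic} over $A$ if $\dim(a/A) = \dim X$.

\medskip
A theory is {\bf $k$-$\ip$} if there is a formula $\varphi(x, y_1, \ldots, y_k)$ with the following property.
For every $N$ there are tuples $b_{j,i}$ for $j \in [k]$, $i \in [N]$, and $a_S$ for $S \subseteq [N]^k$, such that $\varphi(a_S, b_{1,i_1}, \ldots, b_{k,i_k})$ holds exactly when $(i_1, \ldots, i_k) \in S$.
Otherwise it is {\bf $k$-$\nip$}.
Given $r \ge 3$, a theory is {\bf $\sop_r$} if some formula $\varphi(x,y)$ defines a directed graph with no cycle of length $r$ in which there is a sequence $(a_i)_{i < \omega}$ with $\varphi(a_i, a_j)$ for all $i < j$.
Otherwise it is {\bf $\nsop_r$}.

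\subsection{Background}
Let $\Sa M$ be a structure, $I$ be a set, and $\Cal E$ be a collection of functions $I \to M$.
We say that $R \subseteq I^m$ is {\bf traced} by $\Cal E$ if
\[
R = \{ (u_1, \ldots, u_m) \in I^m : (e_1(u_{j_1}), \ldots, e_d(u_{j_d})) \in Y \}
\]
for some $e_1, \ldots, e_d \in \Cal E$, $j_1, \ldots, j_d \in [m]$, and $\Sa M$-definable $Y \subseteq M^d$.
Such relations are closed under boolean combinations.
A structure $\Sa O$ is {\bf locally trace definable} in $\Sa M$ via a collection $\Cal E$ of functions $O \to M$ if every $\Sa O$-definable set is traced by $\Cal E$.
It is {\bf trace definable} in $\Sa M$ if some finite $\Cal E$ works.
One theory (locally) trace defines another if some, equivalently every, model of the latter is (locally) trace definable in a model of the former.
These relations are transitive.
Two theories are {\bf trace equivalent} if they trace define each other, and a theory is {\bf trace maximal} if it trace defines all structures.

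\medskip
Given a complete theory $T_0$, let $\dal(T_0)$ be the theory of the two-sorted structure consisting of a model $\Sa M$ of $T_0$, the set $M^\omega$, and the coordinate projections $M^\omega \to M$.

\begin{fact}\label{fact:trace}
Let $T_0$ and $T_1$ be complete theories.
\begin{enumerate}[leftmargin=*]
\item $\dal(T_0)$ trace defines $T_1$ if and only if $T_0$ locally trace defines $T_1$ via countably many functions.
\item If $T_0$ is strongly dependent and trace defines $T_1$ then $T_1$ is strongly dependent.
\item If $T_0$ is $k$-$\nip$ and locally trace defines $T_1$ then $T_1$ is $k$-$\nip$.
\item $\dal(\triv)$ is not strongly dependent.
\end{enumerate}
\end{fact}

Here (1) is \cite[Prop.~2.4(1)]{W}, (2) and (3) are in \cite[Fact~1.8]{W}, and (4) is noted in the proof of \cite[Cor.~6.10]{W}.

\medskip
We now recall $\dcft$.
If $\dcl(\varnothing)$ contains transcendental elements then we first fix $n$ commuting derivations on $\dcl(\varnothing)$ and only consider derivations extending these.
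Our results hold for any such choice.
Fact~\ref{fact:dcf} is due to Fornasiero and Terzo~\cite{FT}, see also \cite[Fact~6.4]{W}.

\begin{fact}\label{fact:dcf}
There is a complete theory $\dcft$ of models of $T$ with commuting derivations $\partial_1, \ldots, \partial_n$ which satisfies the following.
\begin{enumerate}[leftmargin=*]
\item Any model of $T$ with $n$ commuting derivations has an $L$-elementary embedding into a model of $\dcft$ which respects the derivations.
\item Any formula in the variables $x_1, \ldots, x_m$ is equivalent in $\dcft$ to an $L$-formula in finitely many of the terms $\partial_1^{\mu_1} \cdots \partial_n^{\mu_n} x_i$.
\end{enumerate}
\end{fact}

By (2) the maps $\partial_1^{\mu_1} \cdots \partial_n^{\mu_n}$ witness local trace definability of $\dcft$ in $T$.
Hence $\dal(T)$ trace defines $\dcft$ by Fact~\ref{fact:trace}(1).
The next fact is proven in \cite{FKM}, using a theorem of Hrushovski~\cite{Hr}.

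\begin{fact}\label{fact:stable}
If $T$ is stable then $T$ is, up to interdefinability, an expansion of $\acf_0$ by constants.
\end{fact}

\section{Criterion for trace definability in $\dcft$}\label{section:criterion}
We first eliminate the derivations from the problem.

\begin{definition}
A small collection $\Cal R$ of relations on a small set $I$ is {\bf independently traced} if there is a countable family $(e_l)_l$ of functions $I \to \K$ which traces each member of $\Cal R$ and is such that the family of all $e_l(u)$, indexed by the pairs $(l, u)$, is independent.
\end{definition}

\begin{lemma}\label{lem:jets}
Let $\Sa O$ be a small structure whose definable sets are independently traced.
Then $\dcft$ trace defines $\Sa O$.
\end{lemma}

\begin{proof}
Let $(e_l)_l$ be a witness.
After adding functions if necessary we suppose that $l$ ranges over $\N$.
Let $K$ be a small model equipped with derivations $\partial_1, \ldots, \partial_n$ making it a model of $\dcft$.
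By compactness the type of an independent family has a realization which is independent over $K$.
So after composing the $e_l$ with an automorphism of $\K$ we may suppose that the $e_l(u)$ are independent over $K$.
Choose a family $(t_{u,\mu})$, indexed by $u \in O$ and $\mu \in \N^n$, which is independent over $K$ and satisfies $t_{u, (l, 0, \ldots, 0)} = e_l(u)$.
Let $K'$ be a small model containing $K$, all $t_{u,\mu}$, and the parameters needed to trace the $\Sa O$-definable sets.
Let $B$ be a set completing the $t_{u,\mu}$ to a transcendence basis of $K'/K$.

\medskip
Extend each $\partial_j$ to the derivation on $K'$ which vanishes on $B$ and takes $t_{u,\mu}$ to $t_{u,\mu'}$, where $\mu'$ is obtained by adding one to the $j$th coordinate of $\mu$.
The commutator of two of these is a derivation vanishing on $K$ and on a transcendence basis of $K'/K$, so it is zero.
By Fact~\ref{fact:dcf}(1) we may extend $(K', \partial_1, \ldots, \partial_n)$ to a model of $\dcft$ in which $K'$ is $L$-elementary.
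We have $e_l = \partial_1^l \circ e_0$ for all $l$.
Hence in this model every $\Sa O$-definable set is traced by the single function $e_0$.
\end{proof}

Given $\rho \colon I \to M$ and $Y \subseteq M^m$, the {\bf $\rho$-pullback} of $Y$ is the set of $(u_1, \ldots, u_m) \in I^m$ such that $(\rho(u_1), \ldots, \rho(u_m)) \in Y$.
It is essential below that $\rho$ need not be injective.

\begin{lemma}\label{lem:criterion}
Let $T_0$ be a complete theory.
Suppose that for every small $\Sa M \models T_0$, small set $I$, and map $\rho \colon I \to M$, the $\rho$-pullbacks of the $\Sa M$-definable sets are independently traced.
Then $\dcft$ trace defines $\dal(T_0)$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:trace}(1) there are small models $\Sa O \models \dal(T_0)$ and $\Sa M \models T_0$ such that $\Sa O$ is locally trace definable in $\Sa M$ via functions $(f_i)_{i < \omega}$.
Let $I = O \times \omega$ and $\rho(a, i) = f_i(a)$.
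Let $(e_l)_l$ independently trace the $\rho$-pullbacks of the $\Sa M$-definable sets.
Any $\Sa O$-definable subset of $O^m$ is defined by a condition of the form $((a_{j_1}, i_1), \ldots, (a_{j_d}, i_d)) \in R$ for such a pullback $R$.
Hence the countably many functions $a \mapsto e_l(a, i)$ independently trace the $\Sa O$-definable sets.
Apply Lemma~\ref{lem:jets}.
\end{proof}

\section{$\infty$-$\ip$ theories}\label{section:ip}

\begin{proposition}\label{prop:ip}
If $T$ is $\infty$-$\ip$ then any small collection of relations on a small set is independently traced.
Hence $\dcft$ is trace maximal.
\end{proposition}

We need to know that $k$-$\ip$ can be witnessed on independent elements.
Let $\varphi(x_1, \ldots, x_k)$ be a formula, where each $x_j$ is a tuple of variables, and let $S \subseteq I_1 \times \cdots \times I_k$.
A {\bf realization} of $S$ by $\varphi$ is a family of tuples $a_{j,i}$, for $j \in [k]$ and $i \in I_j$, such that
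\[
\K \models \varphi(a_{1,i_1}, \ldots, a_{k,i_k}) \quad \Longleftrightarrow \quad (i_1, \ldots, i_k) \in S.
\]

\begin{lemma}\label{lem:generic ip}
Suppose that $k \ge 2$ and $T$ is $(k-1)$-$\ip$.
Then there is a formula $\psi(z_1, \ldots, z_k)$ such that, for any small sets $I_1, \ldots, I_k$ and small $B \subseteq \K$, every $S \subseteq I_1 \times \cdots \times I_k$ has a realization by $\psi$ whose coordinates are independent over $B$.
\end{lemma}

\begin{proof}
As $T$ is $(k-1)$-$\ip$ there is a formula $\varphi(x_1, \ldots, x_k)$ realizing every subset of every $[N]^k$.
Call a tuple $(Y_1, \ldots, Y_k)$ of definable sets {\bf rich} if every subset of every $[N]^k$ has a realization by $\varphi$ with $a_{j,i} \in Y_j$ for all $j, i$.
Fix a rich tuple for which $\sum_j \dim Y_j$ is minimal.
Given $S \subseteq [N]^k$ let $Z_S \subseteq Y_1^N \times \cdots \times Y_k^N$ be the definable set of realizations of $S$ by $\varphi$.

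\begin{Claim*}
We have $\dim Z_S = N \sum_j \dim Y_j$.
\end{Claim*}

\begin{claimproof}
Let $\Gamma$ be the countable generic $k$-partite $k$-hypergraph, with parts $V_1, \ldots, V_k$.
By compactness its edge relation has a realization $(a_v)$ by $\varphi$ with $a_v \in Y_j$ for $v \in V_j$.
View $S$ as a $k$-partite hypergraph and list its vertices as $w_1, \ldots, w_{kN}$.
Order the factors of $Y_1^N \times \cdots \times Y_k^N$ accordingly.
Call an element of the product of the first $s$ factors {\bf thin} if the fiber of $Z_S$ above it has smaller dimension than the product of the remaining factors.

Suppose that the claim fails, so the empty tuple is thin.
We construct an embedding $w_s \mapsto v_s$ of $S$ into $\Gamma$ such that each $(a_{v_1}, \ldots, a_{v_s})$ is thin.
Suppose that we have $v_1, \ldots, v_s$ and that $w_{s+1}$ lies in the $j$th part.
Let $Y'$ be the set of $b \in Y_j$ such that $(a_{v_1}, \ldots, a_{v_s}, b)$ is not thin.
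Then $Y'$ is definable, and $\dim Y' < \dim Y_j$ by additivity.
Let $V'$ be the set of $v \in V_j$ such that $w_{s+1} \mapsto v$ extends our partial embedding.
By the extension property of $\Gamma$, every finite $k$-partite hypergraph embeds into $\Gamma$ with its $j$th part inside $V'$.
If $a_v \in Y'$ for all $v \in V'$ then we could replace $Y_j$ by $Y'$ and retain richness, contradicting minimality.
So we may take $v_{s+1} \in V'$ with $a_{v_{s+1}} \notin Y'$.

The final tuple $(a_{v_1}, \ldots, a_{v_{kN}})$ is thin, which means that it is not in $Z_S$.
This is a contradiction, as $w_s \mapsto v_s$ is an embedding.
\end{claimproof}

It remains to parametrize generic points of $Y_j$ by independent elements.
Suppose that $Y_j \subseteq \K^{m_j}$ has dimension $d_j$.
Noether normalization, applied to the Zariski closure of $Y_j$, gives $r \ge 1$ and linear maps $\pi_j \colon \K^{m_j} \to \K^{d_j}$ such that each fiber of $\pi_j$ contains at most $r$ points of $Y_j$.
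As $T$ is unstable there is a definable $X \subseteq \K$ which is infinite and coinfinite.
Identify an affine function $\K^{m_j} \to \K$ with its tuple of coefficients.
Given $u \in \K^{d_j}$ and affine functions $\ell_1, \ldots, \ell_r$, let $g_j(u, \ell_1, \ldots, \ell_r)$ be the unique $y \in Y_j$ such that $\pi_j(y) = u$ and $\ell_1(y), \ldots, \ell_r(y) \in X$, provided that there is exactly one such $y$.
Let $\psi(z_1, \ldots, z_k)$ say that each $g_j(z_j)$ is defined and that $\varphi(g_1(z_1), \ldots, g_k(z_k))$ holds.
Let $A$ be a finite set over which all of these objects are defined.

\medskip
Fix $S \subseteq [N]^k$ and a small set $B \supseteq A$.
Let $(a_{j,i})$ be a generic point of $Z_S$ over $B$.
Each $a_{j,i}$ is algebraic over $A$ and $\pi_j(a_{j,i})$.
So by the claim the coordinates of all the $\pi_j(a_{j,i})$ are independent over $B$.
If $a \ne a'$ are points of $\K^{m_j}$ then $\ell \mapsto (\ell(a), \ell(a'))$ is a linear surjection onto $\K^2$.
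Hence the set of affine $\ell$ with $\ell(a) \in X$ and $\ell(a') \notin X$ has full dimension, and so does the set of $\ell$ with $\ell(a) \in X$.
For each $(j, i)$ we can therefore choose $\ell_1, \ldots, \ell_r$ which all take $a_{j,i}$ into $X$, and such that any other point of $Y_j$ in the same $\pi_j$-fiber is taken outside $X$ by one of them.
We make these choices one at a time, taking the coefficients independent over $B$, all $a_{j,i}$, and all earlier choices.
Set $c_{j,i} = (\pi_j(a_{j,i}), \ell_1, \ldots, \ell_r)$.
Then $g_j(c_{j,i}) = a_{j,i}$, so $(c_{j,i})$ is a realization of $S$ by $\psi$, and its coordinates are independent over $B$.
This proves the lemma for finite $I_j$, and the general case follows by compactness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ip}]
Let $\Cal R$ be a small collection of relations on a small set $I$, and let $\Cal R_m$ be the set of its $m$-ary members.
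For $m = 1, 2, \ldots$ in turn apply Lemma~\ref{lem:generic ip} with $k = m + 1$ to the membership relation
\[
\{ (R, u_1, \ldots, u_m) \in \Cal R_m \times I^m : (u_1, \ldots, u_m) \in R \},
\]
taking $B$ to contain everything chosen at earlier stages.
We obtain a formula $\psi$ and a realization $(c_{j,i})$.
Each $R \in \Cal R_m$ is traced by the coordinates of the maps $u \mapsto c_{j,u}$ for $2 \le j \le k$, using the set defined by $\psi(c_{1,R}, z_2, \ldots, z_k)$.
Each stage contributes finitely many functions, and the values of all these functions are independent.
The second assertion follows by Lemma~\ref{lem:jets}, as we may take the monster model as large as we like.
\end{proof}

\section{$\infty$-$\nip$ theories}\label{section:nip}
The following theorem supplies a substitute for a small neighbourhood of zero in a field topology.

\begin{theorem}\label{thm:small}
Suppose that $T$ is $\infty$-$\nip$ and not strongly minimal.
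Let $P \in \Z[x_1, \ldots, x_d]$ have constant term zero.
Then there is a definable $V \subseteq \K$ such that:
\begin{enumerate}[leftmargin=*]
\item $c_1 V \cap \cdots \cap c_s V$ is infinite for any $c_1, \ldots, c_s \in \K^\times$, and
\item $P(v_1, \ldots, v_d) \ne 1$ for all $v_1, \ldots, v_d \in V$.
\end{enumerate}
\end{theorem}

We first prove some things about an infinite definable group $G$.
Call a definable $A \subseteq G$ {\bf large} if $\dim A = \dim G$.
Given large $A, B$ we let
\[
O(A, B) = \{ g \in G : A \cap Bg \text{ is large} \} \quad \text{and} \quad W(A) = O(A, A).
\]
These sets are definable.
A {\bf basic set} is a set of the form $W(A)$.
For $W \subseteq G$ we write $W^m$ for the set of products of $m$ elements of $W$.

\begin{lemma}\label{lem:basic}
Let $A, B \subseteq G$ be large.
\begin{enumerate}[leftmargin=*]
\item $O(A, B)$ is large.
\item Basic sets contain the identity, are closed under inversion, and are permuted by definable automorphisms of $G$.
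The intersection of two basic sets contains a basic set.
\item If $g \in O(A, B)$ then $gW \subseteq O(A, B)$ for some basic $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $G, A, B$ be defined over a finite set $C$ and let $(a, b) \in A \times B$ be generic over $C$.
Set $g = b^{-1}a$.
Then $(a, g)$ is interdefinable with $(a, b)$ over $C$, so $g$ is generic in $G$ over $C$ and $a$ is generic in $G$ over $Cg$.
As $a \in A \cap Bg$ we have $g \in O(A, B)$.

\medskip
(2): Only the last assertion needs proof.
Applying (1) to $A^{-1}$ and $B^{-1}$ we get $h$ such that $A \cap hB$ is large.
As $W(hB) = W(B)$ we have $W(A \cap hB) \subseteq W(A) \cap W(B)$.

\medskip
(3): Let $Z = A \cap Bg$.
If $w \in W(Z)$ then $Z \cap Zw$ is a large subset of $A \cap Bgw$.
\end{proof}

\begin{lemma}\label{lem:mixing}
Let $\Cal C$ be a collection of nonempty definable subsets of $G$ which has two disjoint members.
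Suppose that for any $A_1, B_1, \ldots, A_s, B_s \in \Cal C$ there is $g \in G$ such that $A_l \cap B_l g \in \Cal C$ for all $l \in [s]$.
Then $T$ is $\infty$-$\ip$.
\end{lemma}

\begin{proof}
Fix $N \ge 1$.
We prove the following by induction on $k \ge 1$.

\begin{Claim*}
Let $\Lambda$ be finite and let $A_{\lambda, \bar\imath} \in \Cal C$ for all $\lambda \in \Lambda$ and $\bar\imath \in [N]^k$.
Then there are $g_{j,i} \in G$, for $j \in [k]$ and $i \in [N]$, such that
\[
\bigcap_{\bar\imath \in [N]^k} A_{\lambda, \bar\imath} \, g_{1,i_1} \cdots g_{k,i_k} \in \Cal C \quad \text{for all } \lambda \in \Lambda.
\]
\end{Claim*}

\begin{claimproof}
If $k = 1$, let $g_{1,1}$ be the identity and use the hypothesis to choose $g_{1,2}, \ldots, g_{1,N}$ successively, keeping all partial intersections in $\Cal C$.
Now suppose that we are given sets $A_{\lambda, \bar\imath, i}$ with $(\bar\imath, i) \in [N]^k \times [N]$.
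By induction, applied with $\Lambda \times [N]$ in place of $\Lambda$, there are $g_{j,i}$ for $j \le k$ such that each
\[
B_{\lambda, i} = \bigcap_{\bar\imath \in [N]^k} A_{\lambda, \bar\imath, i} \, g_{1,i_1} \cdots g_{k,i_k}
\]
is in $\Cal C$.
Apply the case $k = 1$ to the $B_{\lambda, i}$ to get the $g_{k+1, i}$.
\end{claimproof}

Let $X, X' \in \Cal C$ be disjoint.
Take $\Lambda$ to be the power set of $[N]^k$, and let $A_{\lambda, \bar\imath}$ be $X$ if $\bar\imath \in \lambda$ and $X'$ otherwise.
Let $a_\lambda$ be a point of the intersection given by the claim.
Then $a_\lambda \in X g_{1,i_1} \cdots g_{k,i_k}$ if and only if $\bar\imath \in \lambda$.
As $N$ was arbitrary, the formula $x \in X y_1 \cdots y_k$ is $k$-$\ip$.
\end{proof}

\begin{proposition}\label{prop:powers}
Suppose that $T$ is $\infty$-$\nip$ and $G$ has two disjoint large subsets.
Then for every $m \ge 1$ there is a basic set $W$ such that $W^m \ne G$.
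\end{proposition}

\begin{proof}
Call a definable $A \subseteq G$ {\bf $m$-open} if for every $a \in A$ there is a basic $W$ with $aW^m \subseteq A$.
By Lemma~\ref{lem:basic}(2), the $m$-open sets are closed under finite intersections, left and right translations, and inversion.
Furthermore the product $AB$ of two $m$-open sets is $2m$-open.
Indeed, suppose that $aW_1^m \subseteq A$ and $bW_2^m \subseteq B$, and let $W$ be a basic subset of $b^{-1}W_1b \cap W_2$.
Then $abW^{2m} = a(bW^mb^{-1})(bW^m) \subseteq AB$.

\medskip
Say that $m$ is {\bf good} if there are two disjoint nonempty $m$-open sets.
If $m$ is not good then any finite collection of nonempty $m$-open sets has a common point.
We show that every power of two is good.

\medskip
Suppose that $1$ is not good, and let $\Cal C$ be the collection of large sets.
Given $A_l, B_l \in \Cal C$ for $l \in [s]$, the sets $O(A_l, B_l)$ are nonempty and $1$-open by Lemma~\ref{lem:basic}, so they have a common point.
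By Lemma~\ref{lem:mixing} $T$ is $\infty$-$\ip$, a contradiction.

\medskip
Suppose that $m$ is good and $2m$ is not, and let $\Cal C$ be the collection of nonempty $m$-open sets.
Given $A_l, B_l \in \Cal C$ for $l \in [s]$, the sets $B_l^{-1}A_l$ are nonempty and $2m$-open, so they have a common point $g$.
Each $A_l \cap B_l g$ is then nonempty and $m$-open.
Again Lemma~\ref{lem:mixing} gives a contradiction.

\medskip
If $m$ is good then some nonempty $m$-open set is not all of $G$, so $W^m \ne G$ for some basic $W$.
The proposition follows, as $W^m$ increases with $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $G = \mathrm{SL}_3(\K)$.
For distinct $a, b \in [3]$ let $E_{ab}(x)$ be the elementary matrix with $x$ in position $(a,b)$.
We have $\dim G = 8$, and any eight independent elements of $\K$ occur as the entries other than $g_{33}$ of some $g \in G$.
So if $X \subseteq \K$ is definable, infinite, and coinfinite, then $\{g : g_{12} \in X\}$ and $\{g : g_{12} \notin X\}$ are disjoint large sets.
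Hence Proposition~\ref{prop:powers} applies.
Note also that conjugation by $\mathrm{GL}_3(\K)$ permutes the basic sets.

\begin{Claim*}
For every $m$ there is a basic $W$ such that $E_{13}(1) \notin W^m$.
\end{Claim*}

\begin{claimproof}
Suppose that $E_{13}(1) \in W^m$ for all basic $W$.
Every non-identity elementary matrix is a $\mathrm{GL}_3(\K)$-conjugate of $E_{13}(1)$, so every elementary matrix lies in $W^m$ for all basic $W$.
By Gaussian elimination there is $q$ such that every element of $G$ is a product of $q$ elementary matrices.
Thus $W^{qm} = G$ for all basic $W$, contradicting Proposition~\ref{prop:powers}.
\end{claimproof}

\begin{Claim*}
If $W$ is basic then $\{ v \in \K : E_{12}(v) \in W \}$ is infinite.
\end{Claim*}

\begin{claimproof}
Let $W = W(A)$, where $A$ is defined over a finite set $C$.
Let $g \in A$ be generic over $C$, take $s \notin \acl(Cg)$, and set $h = gE_{12}(-s)$.
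Then $\dim(h, s/C) = \dim(g, s/C) = 9$, so $s \notin \acl(Ch)$.
Hence there are infinitely many $s'$ with $hE_{12}(s') \in A$.
Equivalently, there are infinitely many $v$ with $gE_{12}(-v) \in A$.
Choose such a $v$ outside $\acl(Cg)$.
Then $g$ is generic over $Cv$ and lies in $A \cap AE_{12}(v)$.
So $E_{12}(v) \in W$, and the claim follows as $v \notin \acl(C)$.
\end{claimproof}

Given a basic $W$, let $V_W$ be the set of $v \in \K$ such that $E_{ab}(v) \in W$ for all distinct $a, b$.
For $c \in \K^\times$ the matrix $E_{ab}(v/c)$ is the conjugate of $E_{12}(v)$ by an element of $\mathrm{GL}_3(\K)$ which does not depend on $v$.
So by Lemma~\ref{lem:basic}(2) any intersection $c_1V_W \cap \cdots \cap c_sV_W$ contains $\{v : E_{12}(v) \in W'\}$ for some basic $W'$.
By the second claim $V_W$ satisfies (1).

\medskip
If $a, b, c \in [3]$ are distinct then
\[
E_{ab}(x + y) = E_{ab}(x)E_{ab}(y), \quad E_{ab}(-x) = E_{ab}(x)^{-1}, \quad E_{ab}(xy) = [E_{ac}(x), E_{cb}(y)].
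\]
Now $P$ is built from the variables by addition, negation, and multiplication.
By induction there is $m$, depending only on $P$, such that $E_{ab}(P(v_1, \ldots, v_d)) \in W^m$ for all basic $W$, distinct $a, b$, and $v_1, \ldots, v_d \in V_W$.
Take $W$ as in the first claim for this $m$ and let $V = V_W$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Apply Theorem~\ref{thm:small} with $P = x_1 \cdots x_r$.
Let $\varphi(x, y)$ say that $x$ and $y$ are nonzero and $y \in xV$.
By (1) there are nonzero $a_0, a_1, \ldots$ such that $a_j \in \bigcap_{i < j} a_iV$ for all $j$.
The ratios along a cycle of length $r$ would be $r$ elements of $V$ with product $1$, contradicting (2).
\end{proof}

Corollary~\ref{cor:sep} is the form of Theorem~\ref{thm:small} that we use below.

\begin{corollary}\label{cor:sep}
Suppose that $T$ is $\infty$-$\nip$ and not strongly minimal, and let $M$ be a small model.
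Then there is an infinite definable $U \subseteq \K$ such that $(U - U + U - U) \cap M = \{0\}$.
In particular $(U - U) \cap M = \{0\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:small} with $P = x_0(x_1 - x_2 + x_3 - x_4)$.
By (1) and saturation there is $t \ne 0$ such that $t/c \in V$ for all $c \in M^\times$.
Let $U = tV$.
If $c = t(v_1 - v_2 + v_3 - v_4)$ with $c \in M^\times$ and $v_i \in V$, then $P(t/c, v_1, v_2, v_3, v_4) = 1$, contradicting (2).
\end{proof}

\section{Generically open theories}\label{section:open}

\begin{definition}\label{def:open}
We say that $T$ is {\bf generically open} if there is a nonempty collection $\Cal N$ of infinite definable subsets of $\K$ satisfying the following.
\begin{enumerate}[label=(N\arabic*), leftmargin=*]
\item $\Cal N$ is a union of families, each of which is definable without parameters.
\item The intersection of two members of $\Cal N$ contains a member of $\Cal N$.
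\item If $A$ is finite, $X \subseteq \K$ is $A$-definable, and $a \in X \setminus \acl(A)$, then $a + Y \subseteq X$ for some $Y \in \Cal N$.
\end{enumerate}
\end{definition}

We do not ask that members of $\Cal N$ contain zero.
There are two topological sources of examples.
First suppose that $(\K, +)$ carries a non-discrete Hausdorff group topology, with a basis definable without parameters, in which every infinite definable subset of $\K$ has interior.
Let $\Cal N$ consist of the members of the basis containing zero.
The non-interior points of an $A$-definable $X \subseteq \K$ form an $A$-definable set with empty interior.
This set is finite, so (N3) holds.

\medskip
Secondly suppose that $\K$ is a pure \'ez field in the sense of Walsberg and Ye~\cite{WY}.
Then the \'etale open topology on $\K$ is non-discrete, translation invariant, and refines the cofinite topology, and every definable subset of $\K$ is the union of an open set and a finite set.
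By the local structure of \'etale morphisms, the sets
\[
\{ x \in \K : \exists y \, ( g(x,y) = 0 \ne h(x,y) \, (\partial g/\partial y)(x,y) ) \} \quad \text{for } g, h \in \K[x,y]
\]
form a basis.
Let $\Cal N$ consist of those containing zero.
Then (N1) and (N2) hold.
The non-interior points of an $A$-definable set form a finite $A$-invariant set, so (N3) holds.
By \cite{WY} this covers characteristic zero henselian fields, pseudofinite fields, and bounded pseudo real closed fields.

\medskip
In the $\nip$ case no topology needs to be given in advance.

\begin{proposition}\label{prop:nip}
If $T$ is $\nip$ then $T$ is generically open.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{section:nip} with $G = (\K, +)$.
Let $\Cal N$ be the collection of sets $W(Y) \setminus F$, where $Y \subseteq \K$ is infinite and definable and $F$ is finite.
By Lemma~\ref{lem:basic} these sets are infinite and (N2) holds.
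Elimination of $\exists^\infty$ gives (N1).
Suppose that (N3) fails for $A$, $X$, and $a$.
Then for any $c \equiv_A a$ and any infinite definable $Y$ there are infinitely many $\eps \in W(Y)$ such that $c + \eps \notin X$.
Given $\bar c = (c_1, \ldots, c_m)$ and $s \in \K$ we write $\bar c + s = (c_1 + s, \ldots, c_m + s)$.

\begin{Claim*}
Suppose that $m \ge 1$, $c \equiv_A a$, and $c, c_1, \ldots, c_m$ are independent over $A$.
Then there is $\eps \notin \acl(Ac\bar c)$ such that $c + \eps \notin X$ and $\bar c + \eps \equiv_A \bar c$.
\end{Claim*}

\begin{claimproof}
Fix an $A$-definable $Z \subseteq \K^m$ containing $\bar c$.
For $\bar d \in Z$ let
\[
D(\bar d) = \{ \eps \in \K : c + \eps \notin X \text{ and } \bar d + \eps \in Z \}.
\]
By compactness it is enough to show that $D(\bar c)$ is infinite.
Suppose otherwise.
Let $S$ be the set of $\bar d \in Z$ such that $D(\bar d)$ is finite, so $S$ is $Ac$-definable and contains $\bar c$.
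As $c_1$ is not algebraic over $A$, $c$, and the differences $c_i - c_1$, the set $Y = \{ s \in \K : \bar c + s \in S \}$ is infinite.
Choose $\eps \in W(Y)$ outside $\acl(Ac\bar c)$ with $c + \eps \notin X$.
Then $Y \cap (Y - \eps)$ is infinite, so it has an element $s$ outside $\acl(Ac\bar c\eps)$.
Both $\bar c + s$ and $\bar c + s + \eps$ are in $S$.
Hence $D(\bar c + s)$ is finite and contains $\eps$.
So $\eps \in \acl(Ac\bar cs)$, contradicting exchange.
\end{claimproof}

Note that, in the claim, $c + \eps, c_1 + \eps, \ldots, c_m + \eps$ are again independent over $A$.
Let $a_0, \ldots, a_m$ be realizations of $\tp(a/A)$ which are independent over $A$.
By induction on $|J|$ we find for every $J \subseteq \{0, \ldots, m\}$ an element $s_J$ such that the $a_i + s_J$ are independent over $A$, $a_i + s_J \notin X$ for $i \in J$, and $a_i + s_J \equiv_A a$ for $i \notin J$.
Take $s_\varnothing = 0$.
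To add an element $j$ to $J$, apply the claim with $c = a_j + s_J$ and $\bar c = (a_i + s_J)_{i \ne j}$, and add the resulting $\eps$ to $s_J$.
Now $a_i + s_J \in X$ if and only if $i \notin J$.
As $m$ was arbitrary the formula $x + y \in X$ is $\ip$, a contradiction.
\end{proof}

We now carry out the encoding.
Suppose that $\Cal N$ witnesses generic openness.
Given a small model $M$, let $\Omega_M$ be the intersection of all $M$-definable members of $\Cal N$.
By (N2) and saturation $\Omega_M$ is not contained in any small set.
Lemma~\ref{lem:one step} shows that one variable of a formula can be replaced by two perturbed copies.

\begin{lemma}\label{lem:one step}
Suppose that $T$ is generically open, $M$ is a small model, and $U \subseteq \K$ is definable over a set $C$ and satisfies $(U - U) \cap M = \{0\}$.
For any $L(M)$-formula $\varphi(x, \bar y)$ with $x$ a single variable there is an $L(M \cup C)$-formula $\varphi'(x', x'', \bar y)$ such that
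\[
\K \models \varphi(a, \bar b) \quad \Longleftrightarrow \quad \K \models \varphi'(a + \eps, a + \delta, \bar b)
\]
for all $a$ and $\bar b$ from $M$, all $\eps \in \Omega_M$, and all $\delta \in U$.
\end{lemma}

\begin{proof}
After lengthening $\bar y$ we may suppose that $\varphi$ has no parameters.
Call $(a, \bar b)$ {\bf regular} if there is $Y \in \Cal N$ such that $\varphi(a + s, \bar b)$ is equivalent to $\varphi(a, \bar b)$ for all $s \in Y$.
By (N1) the set of regular tuples is a union of sets definable without parameters, and for a regular tuple from $M$ we may take $Y$ to be $M$-definable.
By (N3), applied to $\varphi(\K, \bar b)$ or its complement, $(a, \bar b)$ is regular whenever $a \notin \acl(\bar b)$.
So by compactness there is a parameter-free formula $\beta(x, \bar y)$ such that $\beta(\K, \bar b)$ is finite for all $\bar b$ and every tuple not satisfying $\beta$ is regular.
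Let $\theta(z, x'', \bar y)$ be the formula $\beta(z, \bar y) \wedge (x'' - z \in U)$, and let $\varphi'$ be
\[
\exists z \, [\theta(z, x'', \bar y) \wedge \varphi(z, \bar y)] \quad \vee \quad [\neg \exists z \, \theta(z, x'', \bar y) \wedge \varphi(x', \bar y)].
\]

Fix $a, \bar b, \eps, \delta$ as in the statement.
Suppose that $\theta(z, a + \delta, \bar b)$ holds.
Then $z \in \acl(\bar b) \subseteq M$ and $a - z \in U - U$, so $z = a$.
Conversely $\theta(a, a + \delta, \bar b)$ holds if $\beta(a, \bar b)$ does.
Thus if $\beta(a, \bar b)$ holds then $\varphi'(a + \eps, a + \delta, \bar b)$ is equivalent to $\varphi(a, \bar b)$.
If $\beta(a, \bar b)$ fails then $\varphi'(a + \eps, a + \delta, \bar b)$ is equivalent to $\varphi(a + \eps, \bar b)$.
This is equivalent to $\varphi(a, \bar b)$, as $(a, \bar b)$ is regular and $\eps \in \Omega_M$.
\end{proof}

\begin{proposition}\label{prop:encode}
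Suppose that $T$ is generically open, $\infty$-$\nip$, and not strongly minimal.
Then $\dcft$ trace defines $\dal(T)$.
\end{proposition}

\begin{proof}
Fix a small model $M_0$, a small set $I$, and $\rho \colon I \to M_0$.
We verify the hypothesis of Lemma~\ref{lem:criterion}.
We construct a chain $M_0 \prec M_1 \prec \cdots$ of small models and functions $f_l, g_l \colon I \to M_{l+1}$.
Given $M_l$, use Corollary~\ref{cor:sep} to get an infinite definable $U_l$ with $(U_l - U_l) \cap M_l = \{0\}$.
Choose $\eps_{l,u} \in \Omega_{M_l}$ and $\delta_{l,u} \in U_l$, for $u \in I$, such that the family of all these elements is independent over $M_l$.
Set
\[
f_l(u) = \rho(u) + \eps_{l,u} \quad \text{and} \quad g_l(u) = \rho(u) + \delta_{l,u}.
\]
Let $M_{l+1}$ contain $M_l$, the values of $f_l$ and $g_l$, and parameters defining $U_l$.
The values of $f_l$ and $g_l$ are independent over $M_l$.
Hence the family of all $f_l(u)$ and $g_l(u)$, for $l < \omega$ and $u \in I$, is independent.

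\medskip
Let $\varphi(x_0, \ldots, x_{m-1})$ be an $L(M_0)$-formula.
We show by induction on $l \le m$ that there is an $L(M_l)$-formula $\varphi_l$ such that, for all $u_0, \ldots, u_{m-1} \in I$, the statement $\varphi(\rho(u_0), \ldots, \rho(u_{m-1}))$ is equivalent to
\[
\varphi_l \bigl( f_0(u_0), g_0(u_0), \ldots, f_{l-1}(u_{l-1}), g_{l-1}(u_{l-1}), \rho(u_l), \ldots, \rho(u_{m-1}) \bigr).
\]
Take $\varphi_0 = \varphi$.
All of the displayed arguments of $\varphi_l$ lie in $M_l$.
So we obtain $\varphi_{l+1}$ by applying Lemma~\ref{lem:one step} to $M_l$, $U_l$, and $\varphi_l$, with $x$ the variable occupied by $\rho(u_l)$.
The case $l = m$ shows that the $\rho$-pullback of the set defined by $\varphi$ is traced by the $f_l$ and $g_l$.
\end{proof}

\section{Generic derivations}
We now combine the previous sections.
Note that an unstable theory is not strongly minimal.

\begin{proof}[Proof of Theorem~B]
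Suppose that $T$ is unstable.
If $T$ is $\infty$-$\ip$ then (2) follows from Proposition~\ref{prop:ip}.
Suppose that $T$ is $\infty$-$\nip$.
We apply Lemma~\ref{lem:criterion} with $T_0 = \triv$.
Any small set can be identified with a subset of a small model $M$, so we fix a map $\rho \colon I \to M$.
Let $U$ be as in Corollary~\ref{cor:sep}, choose $(\delta_u)_{u \in I}$ in $U$ independent over $M$, and set $e(u) = \rho(u) + \delta_u$.
The $e(u)$ are independent.
For all $u, v \in I$ and $c \in M$ we have
\[
\rho(u) = \rho(v) \iff e(u) - e(v) \in U - U, \qquad \rho(u) = c \iff e(u) - c \in U.
\]
By quantifier elimination for $\triv$, the function $e$ traces the $\rho$-pullback of every set definable in the language of equality.
So (1) implies (2).
By Fact~\ref{fact:trace}(2) and (4), (2) implies (3).

\medskip
Suppose that $T$ is stable.
By Fact~\ref{fact:stable}, $\dcft$ is an expansion by constants of the theory of existentially closed characteristic zero fields with $n$ commuting derivations.
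This theory is totally transcendental by McGrail~\cite{McGrail}, hence strongly dependent.
So (3) implies (1).

\medskip
If $T$ is $\infty$-$\ip$ then $\dcft$ is trace maximal by Proposition~\ref{prop:ip}.
If $T$ is $k$-$\nip$ then so is every theory trace definable in $\dcft$, by Fact~\ref{fact:trace}(3), so $\dcft$ is not trace maximal.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We noted after Fact~\ref{fact:dcf} that $\dal(T)$ trace defines $\dcft$.
If $\dcft$ trace defines $\dal(T)$ then it trace defines the reduct $\dal(\triv)$, so $T$ is unstable by Theorem~B.

\medskip
Conversely suppose that $T$ is unstable.
If $T$ is $\infty$-$\ip$ then $\dcft$ trace defines $\dal(T)$ by Proposition~\ref{prop:ip}.
Suppose that $T$ is $\infty$-$\nip$.
Then hypothesis (2) fails, and so does (3) by Theorem~C.
Hence $T$ is $\nip$ or generically open.
By Proposition~\ref{prop:nip} it is generically open in either case, and Proposition~\ref{prop:encode} shows that $\dcft$ trace defines $\dal(T)$.
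\end{proof}

For infinite $\kappa$ the theory $\dcf^\kappa_T$ of $\kappa$ generic commuting derivations is trace equivalent to $D^\kappa(T)$ by \cite[Thm.~6.9(1)]{W}.
Together with Theorem~A this gives the following.

\begin{corollary}
Suppose that $T$ satisfies one of (1)--(4) of Theorem~A and let $\kappa \ge 1$ be a cardinal.
Then $\dcf^\kappa_T$ is trace equivalent to $D^{\kappa + \aleph_0}(T)$ if and only if $\kappa$ is infinite or $T$ is unstable.
\end{corollary}

To remove the hypothesis on $T$ it would be enough to extend Proposition~\ref{prop:nip} from $\nip$ to $k$-$\nip$ theories.
All of the other steps above already apply to them.

\end{document}
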